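\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[left=3cm,right=3cm,top=2cm,bottom=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem*{hal}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{rem}[lemma]{Remark}
\newtheorem{ex}[lemma]{Example}

\newcommand{\IN}{\mathbb{N}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\SO}{\mathcal{S}_{\OO}}
\newcommand{\PO}{\mathcal{P}_{\OO}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\CAlg}{\mathsf{CAlg}}
\newcommand{\FinSet}{\mathsf{FinSet}}
\newcommand{\fg}{\mathsf{fg}}
\newcommand{\fp}{\mathsf{fp}}
\newcommand{\free}{\mathsf{free}}
\newcommand{\sur}{\mathsf{sur}}
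\newcommand{\op}{\mathrm{op}}
\newcommand{\ad}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title[Operations are strict polynomial functors]{Operations on categories of modules\\are strict polynomial functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
Let $k$ be an arbitrary commutative ring. We classify the constructions which assign an $R$-module to every $R$-module, for all commutative $k$-algebras $R$, and commute with base change. They correspond to sequences of modules over Schur algebras. No finiteness or exactness is assumed, and it even suffices to assume functoriality for isomorphisms. The classification extends to algebras over any operad. It proves Brandenburg's conjectures on multilinear operations and on Schur operations, and answers his question about commutative algebras.
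\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a commutative ring. An \emph{operation} $\Mod\to\Mod$ over $k$ consists of functors $F_R:\Mod(R)\to\Mod(R)$, one for each commutative $k$-algebra $R$, and of coherent natural isomorphisms
\[F_R(M)\otimes_R S\cong F_S(M\otimes_R S).\]
Brandenburg \cite{B} introduced this notion and classified operations under two hypotheses. If $k$ is a $\IQ$-algebra, and if both $M$ and $F_R(M)$ are required to be finitely generated (or finitely presented), then $F$ is a \emph{Schur operation}
\[M\mapsto\bigoplus_{n\ge0}V_n\otimes_{k[\Sigma_n]}M^{\otimes n}.\]
We remove both hypotheses. Write $\Gamma^d$ for the $d$-th divided power and $S_k(d,d)=\Gamma^d(M_d(k))$ for the Schur algebra.

\begin{hal}
Let $k$ be any commutative ring. Every operation $\Mod\to\Mod$ over $k$ is isomorphic to
\[M\mapsto\bigoplus_{d\ge0}V_d\otimes_{S_k(d,d)}\Gamma^d(M^{\oplus d})\]
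for a sequence of right $S_k(d,d)$-modules $V_d$, and this gives an equivalence between operations and such sequences. The same holds for operations defined only on finitely generated, or only on finitely presented, modules.
\end{hal}

See Corollary \ref{modules}, and Corollary \ref{finite} for the operations which preserve finiteness.

For functors on finitely generated \emph{free} modules this description is classical. They are the strict polynomial functors, classified by Macdonald \cite{M} in characteristic zero and by Friedlander and Suslin \cite{FS} over a field; see \cite{SFB,K} for rings. A functor on projective modules has a canonical extension to all modules \cite{Bo}. Over a Noetherian base, Ekedahl and Salomonsson \cite[Proposition 2.5]{ES} used this extension to identify strict polynomial functors with base-change compatible families that are \emph{assumed} to preserve reflexive coequalizers and filtered colimits. The new point here is that base change forces these properties. Whether restriction and extension are equivalences was left open in \cite[Remark 2.12]{B}.

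As a consequence we obtain the statements conjectured in the introduction of \cite{B} (Theorems \ref{multi}, \ref{rational} and \ref{sharp}).

\begin{hal}
Over any commutative ring $k$, every multilinear operation $\Mod^m\to\Mod$ has the form $V\otimes_k(M_1\otimes_R\dots\otimes_RM_m)$ for a $k$-module $V$. Every operation $\Mod\to\Mod$ is a Schur operation if and only if $k$ is a $\IQ$-algebra.
\end{hal}

Our arguments apply to algebras over an arbitrary operad $\OO$ of $k$-modules, and we present them in this generality. They also show that the action of an operation on non-invertible maps need not be part of its definition (Theorems \ref{class} and \ref{groupoid}).

\begin{hal}
For every commutative ring $k$ and every operad $\OO$, the operations from $\OO$-algebras to modules are equivalent to the right modules over an explicit $k$-linear category $\SO$. Moreover, an operation which is only given to be functorial for isomorphisms of $\OO$-algebras extends uniquely to all homomorphisms.
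\end{hal}

For $\OO$-algebras equal to modules, this says that the quasi-coherent sheaves on the stack \emph{in groupoids} of all modules are the direct sums of strict polynomial functors. The corresponding statement for finitely generated modules is false (Example \ref{fitting}).

Over a $\IQ$-algebra, $\SO$-modules amount to right $\OO$-modules in the usual sense, whose associated functors are studied in \cite{F}. For commutative algebras we find that $[\FinSet^{\op},\Mod(k)]\to[\CAlg,\Mod]$ is an equivalence exactly when $k$ is a $\IQ$-algebra, which answers a question in \cite{B}. In the terminology of \cite{B,B14}, the free cocomplete tensor category $\Mod(k)[X]$ is stacky, and the stack $\Mod$ is tensorial, under exactly the same condition. Related universal properties concern constructions on abstract tensor categories; see \cite{BMT} in characteristic zero and \cite{T} in positive characteristic.

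The proofs evaluate an operation on one-parameter families. The ingredients are standard: the graded Nakayama lemma, the Rees construction (deformation to the normal cone), and the global sections of line bundles on $\mathbb{P}^1$. The transport of gradings along an operation is adapted from \cite[Section 4]{B}.

\section*{Organization of the paper}

Section \ref{sec:op} fixes the definitions, and Section \ref{sec:grad} treats gradings and weight spaces. Section \ref{sec:rig} proves that free algebras detect isomorphisms of operations. Section \ref{sec:class} deduces the classification, and Section \ref{sec:schur} applies it to the conjectures of \cite{B}. Section \ref{sec:gpd} shows that functoriality is automatic.

\section{Operations}\label{sec:op}

Throughout, $k$ is a commutative ring, $R$ and $S$ are commutative $k$-algebras, and $\OO$ is a symmetric operad of $k$-modules, with no condition on $\OO(0)$ or $\OO(1)$. As in \cite{B}, questions of size are handled by universes.

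\begin{defi}
Let $\Alg(R)$ be the category of $\OO$-algebras in $\Mod(R)$; we call them simply \emph{algebras}. The free algebra on an $R$-module $N$ is $\bigoplus_n\OO(n)\otimes_{k[\Sigma_n]}N^{\otimes n}$. The free algebra on a set $X$ is denoted by $R\{X\}$, and we put $K_n=k\{x_1,\dots,x_n\}$. Base change $A\mapsto A_S=A\otimes_RS$ is left adjoint to restriction of scalars. Hence it preserves free algebras, coproducts and presentations.

The \emph{full domains} are $\Alg$ and its full subcategories $\Alg_{\fg}$, $\Alg_{\fp}$ and $\Alg_{\free}$ of algebras which are finitely generated, finitely presented, and free on a finite set. In Section \ref{sec:gpd} we also use the domains $\Alg^{\simeq}$ and $\Alg^{\sur}$. These contain all algebras, but only the isomorphisms, respectively the surjective homomorphisms.
\end{defi}

\begin{ex}\label{operads}
If $\OO$ is concentrated in arity one and $\OO(1)=k^m$, then $\Alg=\Mod^m$ and $K_n=(k^n,\dots,k^n)$. The case $m=1$ gives $\Mod$. The unital commutative operad gives $\CAlg$, and then $K_n$ is a polynomial ring.
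\end{ex}

\begin{defi}
An \emph{operation} on a domain $\X$ is a pseudonatural transformation $F:\X\to\Mod$ of pseudofunctors on commutative $k$-algebras. Thus it consists of functors $F_R:\X(R)\to\Mod(R)$ and natural isomorphisms $F_R(A)\otimes_RS\cong F_S(A_S)$, compatible with identities and composition of ring homomorphisms \cite[Definition 2.1]{B}. Morphisms are families of natural transformations compatible with these isomorphisms. The resulting $k$-linear category is denoted by $[\X,\Mod]$. Its colimits and tensor products are formed pointwise.
\end{defi}

\begin{rem}
We omit the index $R$ and treat the base change isomorphisms as identifications. For example, $F(A[t])=F(A)[t]$, and $F(A/cA)=F(A)/cF(A)$ when $c\in R$ and $A/cA$ is regarded over $R/cR$.

For $\varphi:R\to S$, we call a $\varphi$-semilinear map $f:A\to B$ a \emph{morphism of $\X$} if its linear extension $A_S\to B$ belongs to $\X(S)$. It induces a $\varphi$-semilinear map $F(f):F(A)\to F(B)$. The coherence conditions say that $f\mapsto F(f)$ respects identities and composition. Morphisms of operations are the families of linear maps which are natural for all such $f$.
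\end{rem}

\begin{ex}\label{roby}
The tensor powers $T^n(A)=A^{\otimes n}$ are operations. So are the divided powers of the underlying module, by the first of the following results of Roby \cite[Chapters III and IV]{R}.
\begin{enumerate}
\item $\Gamma^d_R(M)\otimes_RS=\Gamma_S^d(M_S)$.
\item Linear maps $\ell:\Gamma^d(M)\to N$ correspond bijectively to families of maps $u_S:M_S\to N_S$ which are natural in the $R$-algebra $S$ and satisfy $u_S(cm)=c^du_S(m)$ for $c\in S$. The correspondence is $u_S(m)=\ell_S(\gamma_d(m))$.
\item $\Gamma^d(M^{\oplus n})=\bigoplus_{|\lambda|=d}\Gamma^\lambda(M)$, where $\Gamma^\lambda=\Gamma^{\lambda_1}\otimes\dots\otimes\Gamma^{\lambda_n}$ for $\lambda\in\IN^n$. The $\lambda$-component of $\gamma_d(m_1,\dots,m_n)$ is $\gamma_{\lambda_1}(m_1)\otimes\dots\otimes\gamma_{\lambda_n}(m_n)$.
\item The functor $\Gamma=\bigoplus_d\Gamma^d$ from modules to commutative $R$-algebras is a left adjoint.
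\end{enumerate}
By (4), each $\Gamma^d$ preserves filtered colimits and reflexive coequalizers, since these colimits of commutative algebras are computed on underlying modules.
\end{ex}

\section{Gradings and weight spaces}\label{sec:grad}

An algebra over a graded ring is called \emph{graded} if it is a graded module and the multilinear maps given by $\OO$ add degrees.

\begin{lemma}\label{grad}
Let $G$ be a commutative monoid, assumed to be a group if $\X$ is $\Alg^\simeq$ or $\Alg^{\sur}$. Let $R$ and $A\in\X(R)$ be $G$-graded, and let $F$ be an operation on $\X$. Then $F(A)$ is a $G$-graded $R$-module. This grading is natural in $F$, natural for degree-preserving semilinear morphisms over graded ring homomorphisms, and compatible with homomorphisms $G\to G'$. It is trivial if the gradings of $R$ and $A$ are trivial.
\end{lemma}

\begin{proof}
Write $s^g$ for the basis elements of $R[G]$. Define $\delta:R\to R[G]$ and $\delta:A\to A[G]$ by multiplying elements of degree $g$ by $s^g$. The second map is semilinear over the first and is a morphism of $\X$. Indeed, this is clear for full domains, and if $G$ is a group then $\delta$ is the inclusion followed by a semilinear automorphism of $A[G]$. We obtain
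\[F(\delta):F(A)\to F(A[G])=F(A)[G].\]
The counit and coassociativity identities for $\delta$ are equations between semilinear morphisms $A\to A$ and $A\to A[G\times G]$. Applying $F$ shows that $F(\delta)$ is a coaction of the coalgebra $k[G]$, which is the same as a $G$-grading. Semilinearity makes $F(A)$ a graded $R$-module.

Each naturality statement follows by applying $F$ to the corresponding commutative diagram involving $\delta$. For trivial gradings, $\delta$ and $F(\delta)$ are the inclusions.
\end{proof}

Until the end of Section \ref{sec:schur}, $\X$ denotes a full domain.

\begin{defi}
Grade $k\{X\}$ by $\IN^{(X)}$, placing each generator in the corresponding basis degree. The components $F(k\{X\})_\lambda$ are the \emph{weight spaces} of $F$. For $\lambda\in\IN^n$ we write $F[\lambda]=F(K_n)_\lambda$, and we put
\[F(K_n)_d=\bigoplus_{\lambda\in\IN^n,\ |\lambda|=d}F[\lambda],\qquad V_d(F)=F(K_d)_d.\]
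These functors of $F$ preserve colimits.
\end{defi}

\begin{lemma}\label{support}
Let $X$ be a set, finite unless $\X=\Alg$. If $J\subseteq X$ contains the support of $\lambda\in\IN^{(X)}$, then $F(k\{J\})_\lambda\to F(k\{X\})_\lambda$ is bijective. In particular, $F(k\{X\})_\lambda$ is a direct summand of $V_{|\lambda|}(F)$, naturally in $F$.
\end{lemma}

\begin{proof}
The inclusion $k\{J\}\to k\{X\}$ has a graded retraction which kills $X\setminus J$. The resulting idempotent of $k\{X\}$ is obtained from $\delta$ by specializing $s_x$ to $1$ for $x\in J$ and to $0$ otherwise. It therefore acts on $F(k\{X\})$ as the projection onto the weights supported in $J$. This proves the first claim. The second follows because the support of $\lambda$ has at most $|\lambda|$ elements.
\end{proof}

The next lemma extends the Yoneda lemma for strict polynomial functors \cite{FS,K} to operations.

\begin{lemma}\label{yoneda}
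Let $P_{d,n}(A)=\Gamma^d(A^{\oplus n})$. Evaluation at $\gamma=\gamma_d(x_1,\dots,x_n)\in P_{d,n}(K_n)$ is an isomorphism
\[\Hom(P_{d,n},F)\cong F(K_n)_d.\]
It restricts to isomorphisms $\Hom(\Gamma^\lambda,F)\cong F[\lambda]$. In particular, $\Hom(T^n,F)\cong F[1^n]$, where $1^n=(1,\dots,1)$.
\end{lemma}

\begin{proof}
The element $\gamma$ has total degree $d$, so the map is well defined. Let $A\in\X(R)$, let $S$ be an $R$-algebra, and let $a\in A_S^{\oplus n}$. Write $\ev_a:K_n\to A_S$ for the semilinear morphism $x_i\mapsto a_i$. Any morphism $\alpha:P_{d,n}\to F$ satisfies
\begin{equation}\label{eq:yon}
\alpha(\gamma_d(a))=F(\ev_a)(u),\qquad u=\alpha(\gamma).
\end{equation}
By Example \ref{roby}(2), $u$ determines $\alpha$.

Conversely, let $u\in F(K_n)_d$. The right side of \eqref{eq:yon} lies in $F(A)\otimes_RS$ and is natural in $S$. It is homogeneous of degree $d$ in $a$, because $\ev_{ca}$ is the composite of $\delta:K_n\to K_n[s]$ with the morphism $x_i\mapsto a_i$, $s\mapsto c$. So \eqref{eq:yon} defines a linear map $\alpha:P_{d,n}(A)\to F(A)$.

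If $f:A\to B$ is semilinear, then after any base change both $F(f)\alpha$ and $\alpha P_{d,n}(f)$ send $\gamma_d(a)$ to $F(\ev_{f(a)})(u)$. They are therefore equal. Hence $\alpha$ is a morphism of operations, and $\alpha(\gamma)=u$.

Finally, the $\lambda$-component of $\gamma$ in Example \ref{roby}(3) has weight $\lambda$. So the isomorphism is the direct sum of maps $\Hom(\Gamma^\lambda,F)\to F[\lambda]$, and each of them is bijective.
\end{proof}

\section{Rigidity of operations}\label{sec:rig}

Cokernels of morphisms of operations are operations, but pointwise kernels need not be. We therefore use different families for surjectivity and for injectivity.

\begin{thm}\label{rigid}
Let $\alpha:F\to F'$ be a morphism in $[\X,\Mod]$ such that $V_d(\alpha)$ is bijective for all $d$. Then $\alpha$ is an isomorphism.
\end{thm}

\begin{proof}
By Lemma \ref{support} and base change, $\alpha$ is bijective on every $R\{X\}$, where $X$ is finite unless $\X=\Alg$. This settles the case $\X=\Alg_{\free}$. In the other cases, take $A\in\X(R)$ and write
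\[A=R\{X\}/(r_j:j\in J).\]
We choose $X$ finite if $\X\ne\Alg$, and both $X$ and $J$ finite if $A$ is finitely presented.

\emph{Step 1: $\alpha_A$ is surjective.} Let $C$ be the cokernel of $\alpha$. Consider
\[A'=R[t]\{X\}/(tr_j:j\in J)\in\X(R[t]).\]
This algebra is $\IN$-graded, with $R\{X\}$ in degree $0$ and $t$ in degree $1$. By Lemma \ref{grad}, $C(A')$ is an $\IN$-graded $R[t]$-module. We have $C(A')/tC(A')=C(R\{X\})=0$. Induction on the degree gives $C(A')=0$. Setting $t=1$, we obtain $C(A)=0$.

\emph{Step 2: $\alpha_A$ is injective if $\X=\Alg$ or if $A$ is finitely presented.} Introduce new generators $y_j$ and put
\[B=R[t]\{X,\,y_j:j\in J\}/(r_j-ty_j:j\in J).\]
Our assumption ensures that $B\in\X(R[t])$. After inverting $t$, this algebra is free on $X$. Hence every element of $\ker\alpha_B$ is killed by a power of $t$. There are homomorphisms
\[\pi:B\to A[t],\qquad i:A\to B/tB,\]
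both fixing $X$, with $\pi(y_j)=0$. The reduction of $\pi$ modulo $t$ is left inverse to $i$.

Let $z\in\ker\alpha_A$. Lift $F(i)(z)\in F(B)/tF(B)$ to an element $w\in F(B)$. Then $\alpha_B(w)\in tF'(B)$. By Step 1 we can write $\alpha_B(w)=t\alpha_B(w')$. Replacing $w$ by $w-tw'$, we may assume that $w\in\ker\alpha_B$. Then $F(\pi)(w)\in F(A)[t]$ is killed by a power of $t$, so it is zero. Its constant term is $z$, hence $z=0$.

\emph{Step 3: the case $\X=\Alg_{\fg}$.} Let $R'=R[t_j:j\in J]$, graded by $\IN^{(J)}$, and consider the graded algebra
\[D=R'\{X\}/(t_jr_j:j\in J).\]
Fix $\lambda\in\IN^{(J)}$, and let $I\subseteq R'$ be the ideal generated by the $t_j$ with $\lambda_j=0$. Every $\IN^{(J)}$-graded $R'$-module $W$ satisfies $(IW)_\lambda=0$. So in degree $\lambda$ the map $\alpha_D$ coincides with $\alpha_{D/ID}$. The algebra $D/ID$ is finitely presented over $R'/I$, since $\lambda$ has finite support. Thus $\alpha_{D/ID}$ is bijective by Steps 1 and 2. As $\lambda$ was arbitrary, $\alpha_D$ is bijective. Setting all $t_j=1$ shows that $\alpha_A$ is bijective.
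\end{proof}

\section{Classification of operations}\label{sec:class}

For a small $k$-linear category $\C$, let $\Mod(\C)$ be the category of $k$-linear functors $\C^{\op}\to\Mod(k)$. We use the following standard form of Morita theory.

\begin{lemma}\label{morita}
Let $\C\subseteq[\X,\Mod]$ be a small full subcategory. Suppose that the functors $\Hom(P,-)$, for $P\in\C$, preserve colimits and jointly detect isomorphisms. Then
\[L:\Mod(\C)\to[\X,\Mod],\qquad V\mapsto\int^{P\in\C}V(P)\otimes_kP\]
is an equivalence, with inverse $U(F)=\Hom(-,F)|_\C$.
\end{lemma}

\begin{proof}
The functor $L$ is left adjoint to $U$, and both preserve colimits. The unit is invertible on representable functors. It is then invertible on all of $\Mod(\C)$, since every object is a cokernel of a map between direct sums of representables. By a triangle identity, $U$ sends the counit to an isomorphism. Hence the counit is invertible.
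\end{proof}

\begin{defi}
Put $P_d=P_{d,d}$. The \emph{Schur category} $\SO$ has objects $d\in\IN$ and morphisms
\[\SO(d,e)=\Hom(P_d,P_e)=\Gamma^e\bigl(K_d^{\oplus e}\bigr)_d.\]
By Lemma \ref{yoneda}, it does not depend on the full domain $\X$.
\end{defi}

\begin{thm}\label{class}
For every $k$, $\OO$ and full domain $\X$, the functor $F\mapsto(V_d(F))_{d\in\IN}$ is an equivalence $[\X,\Mod]\simeq\Mod(\SO)$. Its inverse sends $V$ to the operation
\[A\mapsto\int^{d\in\SO}V_d\otimes_k\Gamma^d(A^{\oplus d}).\]
In particular, the restriction functors
\[[\Alg,\Mod]\to[\Alg_{\fg},\Mod]\to[\Alg_{\fp},\Mod]\to[\Alg_{\free},\Mod]\]
are equivalences.
\end{thm}

\begin{proof}
By Lemma \ref{yoneda} we have $\Hom(P_d,-)=V_d$. These functors preserve colimits, and they jointly detect isomorphisms by Theorem \ref{rigid}. So Lemma \ref{morita} applies. The restriction functors commute with the $V_d$.
\end{proof}

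\begin{cor}\label{modules}
For $\X=\Mod$, $\Mod_{\fg}$ or $\Mod_{\fp}$, there is an equivalence
\[\prod_{d\ge0}\Mod\bigl(S_k(d,d)\bigr)\simeq[\X,\Mod],\qquad (V_d)\mapsto\Bigl(M\mapsto\bigoplus_{d\ge0}V_d\otimes_{S_k(d,d)}\Gamma^d(M^{\oplus d})\Bigr).\]
\end{cor}

\begin{proof}
Here $K_d=k^d$ is concentrated in total degree one, so $\SO(d,e)=0$ for $d\neq e$. The action of $M_d(k)$ on $M^{\oplus d}$ induces an algebra homomorphism $\Gamma^d(M_d(k))\to\End(P_d)$. Under Lemma \ref{yoneda}, it is $\Gamma^d$ applied to the isomorphism $M_d(k)\to(k^d)^{\oplus d}$, $g\mapsto g\cdot(x_1,\dots,x_d)$. Hence $\SO(d,d)=S_k(d,d)$.
\end{proof}

\begin{cor}\label{finite}
Every operation $F:\Alg\to\Mod$ preserves filtered colimits and reflexive coequalizers. It restricts to $\Alg_{\fg}\to\Mod_{\fg}$ if and only if all the $k$-modules $F(K_n)$ are finitely generated. It restricts to $\Alg_{\fp}\to\Mod_{\fp}$ if and only if they are all finitely presented.
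\end{cor}

\begin{proof}
These colimits of $\OO$-algebras are computed on underlying modules. So each $P_d$ preserves them by Example \ref{roby}, and so does the coend in Theorem \ref{class}.

The conditions on the $F(K_n)$ are clearly necessary. Conversely, $A=R\{X\}/(r_j)$ is the reflexive coequalizer of the two maps $R\{X,y_j:j\in J\}\to R\{X\}$ given by $y_j\mapsto r_j$ and $y_j\mapsto0$. Thus $F(A)$ is the cokernel of a map $F(R\{X,y_j:j\in J\})\to F(R\{X\})$. Since $F(R\{x_1,\dots,x_n\})=F(K_n)\otimes_kR$, the conditions are sufficient.
\end{proof}

\begin{rem}
Theorem \ref{class} and Corollary \ref{finite} describe $[\Mod_{\fg},\Mod_{\fg}]$ and $[\Mod_{\fp},\Mod_{\fp}]$ over every ring $k$. They also show that $[\Mod,\Mod]$ is a Grothendieck abelian category with enough projectives, and in particular complete. This answers the questions in \cite[Remark 2.11]{B}. Limits are not pointwise: over $\IZ$, multiplication by $2$ is a monomorphism of the identity operation, although it vanishes over $\mathbb{F}_2$.
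\end{rem}

\section{Multilinear operations and Schur operations}\label{sec:schur}

An operation $\Mod^m\to\Mod$ is \emph{multilinear} if each $F_R$ is $R$-linear in each variable.

\begin{thm}\label{multi}
Let $k$ be any commutative ring and $m\ge1$. Sending $V$ to the operation $V\otimes_k(M_1\otimes_R\dots\otimes_RM_m)$ is an equivalence from $\Mod(k)$ to the category of multilinear operations $\Mod^m\to\Mod$.
\end{thm}

\begin{proof}
Let $F$ be multilinear and put $V=F(k,\dots,k)$. Regard elements $a_i\in M_i$ as semilinear maps $k\to M_i$. As in \cite[Theorem 3.8]{B}, the rule
\[v\otimes a_1\otimes\dots\otimes a_m\mapsto F(a_1,\dots,a_m)(v)\]
defines a morphism of operations $V\otimes_k(M_1\otimes\dots\otimes M_m)\to F$, naturally in $F$. By additivity it is bijective at each $K_d=(k^d,\dots,k^d)$. Theorem \ref{rigid}, for the operad in Example \ref{operads}, shows that it is an isomorphism. So evaluation at $(k,\dots,k)$ is an inverse functor.
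\end{proof}

\begin{defi}
Let $\PO$ be the $k$-linear category with objects $n\in\IN$ and
\[\PO(m,n)=\bigoplus_{f:\{1,\dots,m\}\to\{1,\dots,n\}}\ \bigotimes_{j=1}^n\OO(f^{-1}(j)),\]
with composition induced by that of $\OO$. This is the PROP of $\OO$, and its morphisms act as maps $A^{\otimes m}\to A^{\otimes n}$. The objects of $\Mod(\PO)$ are the right $\OO$-modules \cite[Proposition 1.2.6]{KM}.
\end{defi}

\begin{thm}\label{rational}
Let $k$ be a $\IQ$-algebra. Then $V\mapsto\bigl(A\mapsto\int^nV(n)\otimes_kA^{\otimes n}\bigr)$ is an equivalence $\Mod(\PO)\simeq[\X,\Mod]$ for every full domain $\X$. In particular, there are equivalences
\begin{align*}
[\FinSet^{\op},\Mod(k)]&\simeq[\CAlg,\Mod],\\
\prod_{\nu\in\IN^m}\Mod\bigl(k[\Sigma_{\nu_1}\times\dots\times\Sigma_{\nu_m}]\bigr)&\simeq[\Mod^m,\Mod].
\end{align*}
The second sends $(V_\nu)$ to $\bigoplus_\nu V_\nu\otimes_{k[\Sigma_{\nu_1}\times\dots\times\Sigma_{\nu_m}]}M_1^{\otimes\nu_1}\otimes\dots\otimes M_m^{\otimes\nu_m}$.
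\end{thm}

\begin{proof}
Over a $\IQ$-algebra, $\Gamma^d$ is isomorphic to the symmetric power, which is a direct summand of $T^d$. By Example \ref{roby}(3), $P_d$ is then a direct summand of a finite direct sum of copies of $T^d$. So the functors $\Hom(T^n,-)$ jointly detect isomorphisms by Theorem \ref{rigid}. They preserve colimits by Lemma \ref{yoneda}.

The same lemma identifies $\Hom(T^m,T^n)$ with the weight $1^m$ component of $K_m^{\otimes n}$. The component of $K_m$ whose weight is the indicator function of a subset $I$ is $\OO(I)$. Hence the natural map $\PO(m,n)\to\Hom(T^m,T^n)$ is bijective, and Lemma \ref{morita} gives the equivalence.

For the commutative operad, $\PO$ is the linearization of a skeleton of $\FinSet$. For $\Mod^m$, each $T^n$ is a direct sum of the operations $M_1^{\otimes\nu_1}\otimes\dots\otimes M_m^{\otimes\nu_m}$, and each of these occurs as a summand. By the computation above, there are no nonzero morphisms between two of them with different $\nu$, and their endomorphism rings are the stated group algebras. Apply Lemma \ref{morita} to these operations.
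\end{proof}

\begin{rem}
For $\X=\Mod_{\fg}$ we recover the classification in \cite{B}. Indeed, if $F$ has finitely generated values, then $V_n=F[1^n]$ is finitely generated, being a direct summand of $F(k^n)$.
\end{rem}

The stack $\Mod$ is called \emph{tensorial} if, for every $R$, the assignment $M\mapsto(F\mapsto F(M))$ is an equivalence from $\Mod(R)$ to the category of cocontinuous $k$-linear symmetric monoidal functors $[\Mod,\Mod]\to\Mod(R)$.

\begin{thm}\label{sharp}
The following are equivalent.
\begin{enumerate}
\item $k$ is a $\IQ$-algebra.
\item Every operation $\Mod\to\Mod$ over $k$ is isomorphic to a Schur operation.
\item The functor $[\FinSet^{\op},\Mod(k)]\to[\CAlg,\Mod]$ is an equivalence.
\item The stack $\Mod$ over $k$ is tensorial.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (1). Then (2) and (3) follow from Theorem \ref{rational}. The Schur construction takes the Day convolution of symmetric sequences to the tensor product of operations. So $[\Mod,\Mod]$ is the free cocomplete $k$-linear tensor category on the identity operation \cite[Remark 5.1.14]{B14}, and this gives (4).

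Now suppose that a prime $p$ is not invertible in $k$. Consider the Frobenius twist
\[\Phi(M)=M\otimes_{R,\,r\mapsto r^p}R/pR.\]
This is an operation with $\Phi(k)=k/pk\ne0$. Every weight of $\Phi(k^n)$ is $p$ times a basis vector. By Lemma \ref{yoneda}, $\Hom(T^n,\Phi)=0$ for all $n$. Thus $\Phi$ is not a quotient of a direct sum of tensor powers, and (2) fails. The same argument applies to the nonzero operation $A\mapsto\Phi(A/R\cdot1)$ on $\CAlg$, whose weights are nonzero and divisible by $p$. So (3) fails.

For a finite set $I$, let $F[I]$ be the weight $(1)_{i\in I}$ component of $F(k^I)$. Lemma \ref{support} gives
\[(F\otimes F')[I]=\bigoplus_{I=I'\sqcup I''}F[I']\otimes_kF'[I''].\]
Thus $F\mapsto F[-]$ is a cocontinuous symmetric monoidal functor to symmetric sequences. Evaluating the associated Schur functor at $k$, we obtain a cocontinuous $k$-linear symmetric monoidal functor
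\[\Theta(F)=\bigoplus_{n\ge0}F[1^n]_{\Sigma_n}.\]
(Over a field, this functor appears in dual form in \cite[Section 3]{T}.) It satisfies $\Theta(\id)=k$ and $\Theta(\Phi)=0$. If $\Theta$ were evaluation at a module $M$, we would get $M\cong k$ and then $\Phi(k)=0$. So (4) fails.
\end{proof}

\section{Operations on groupoids}\label{sec:gpd}

\begin{thm}\label{groupoid}
For every $k$ and $\OO$, the restriction functor
\[[\Alg,\Mod]\to[\Alg^\simeq,\Mod]\]
is an isomorphism of categories. In particular, $[\Alg^\simeq,\Mod]\simeq\Mod(\SO)$.
\end{thm}

Fix an operation $F$ on $\Alg^\simeq$. We extend it first to surjections, then to the inclusions which adjoin a module freely, and finally to all homomorphisms.

\begin{defi}\label{model}
A \emph{model} of $B\in\Alg(R)$ is a $\IZ$-graded algebra $Z$ over $R[t]$, with $\deg t=1$, together with a graded homomorphism $Z\to B[t]$ which is bijective modulo $t^m$ for every $m\ge1$. Here $R$ and $B$ have degree zero. By Lemma \ref{grad}, a model gives compatible graded isomorphisms
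\[F(Z)/t^mF(Z)\cong F(B)[t]/t^mF(B)[t].\]
In each fixed degree, the right side agrees with $F(B)[t]$ for large $m$. So these isomorphisms lift to a unique graded $R[t]$-linear map
\[\rho_Z:F(Z)\to F(B)[t].\]
It is surjective, because it is surjective in degree zero.

For a surjection $p:A\to B$, let $Z(p)\subseteq A[t^{\pm1}]$ be the preimage of $B[t]\subseteq B[t^{\pm1}]$. The map $Z(p)\to B[t]$ is surjective with kernel $(\ker p)[t^{\pm1}]$, on which $t$ acts bijectively. Hence $Z(p)$ is a model of $B$. Inverting $t$ gives $A[t^{\pm1}]$, so setting $t=1$ gives $A$. We define
\[F(p):F(A)\to F(B)\]
to be the reduction of $\rho_{Z(p)}$ modulo $t-1$.
\end{defi}

The map $F(p)$ is surjective, and its construction is compatible with isomorphisms of arrows. If $p$ is an isomorphism, then $Z(p)=A[t]$, and $F(p)$ has its original meaning.

\begin{lemma}\label{sur}
The maps $F(p)$ make $F$ an operation on $\Alg^{\sur}$.
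\end{lemma}

\begin{proof}
We must prove that $F(p_S)=F(p)\otimes_RS$, and that $F(pp')=F(p)F(p')$ for composable surjections.

The first equation follows from the construction if $(\ker p)\otimes_RS\to A_S$ is injective, since then $Z(p)\otimes_RS=Z(p_S)$. In particular, it holds for $S=R/cR$ when $c$ is a non-zero-divisor on $B$.

Now let $Z$ be a model of $B$, and let $q:Z\to Z(p)$ be a surjective homomorphism over $B[t]$. Definition \ref{model}, applied over the ring $R[t]$, provides $F(q)$. The elements $t^m$ and $t-1$ are non-zero-divisors on $Z(p)$. By the case just treated, $F(q)$ is compatible with reduction modulo these elements.

Modulo $t^m$, the map $q$ is an isomorphism over $B[t]/t^mB[t]$. Hence $\rho_{Z(p)}F(q)$ and $\rho_Z$ agree modulo every $t^m$, and so they are equal. Using a subscript $1$ for reduction modulo $t-1$, we get
\begin{equation}\label{eq:model}
F(p)\circ F(q_1)=(\rho_Z)_1.
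\end{equation}

Apply \eqref{eq:model} to $p_S$ and the natural map $q:Z(p)\otimes_RS\to Z(p_S)$. This map is surjective, because $(\ker p)\otimes_RS$ maps onto $\ker p_S$, and $q_1$ is the identity. We obtain $F(p_S)=F(p)\otimes_RS$. Next apply \eqref{eq:model} to the surjection $q:Z(pp')\to Z(p)$, for which $q_1=p'$. We obtain $F(p)F(p')=F(pp')$.
\end{proof}

For $A\in\Alg(R)$ and an $R$-module $N$, let $A\ad N$ be the coproduct of $A$ and the free algebra on $N$. A homomorphism $A\ad N\to B$ is a pair $(f,q)$, where $f:A\to B$ is a homomorphism and $q:N\to B$ is linear. We give $A\ad N$ the $\IZ$-grading with $A$ in degree $0$ and $N$ in degree $1$. Let $\varepsilon=(\id,0):A\ad N\to A$.

\begin{lemma}\label{weightzero}
We have $F(A\ad N)_j=0$ for $j<0$, and $F(\varepsilon):F(A\ad N)_0\to F(A)$ is bijective.
\end{lemma}

\begin{proof}
Fix $A$. For an $R$-algebra $S$ and an $S$-module $N$, put $H_j(N)=F(A_S\ad N)_j$. By Lemmas \ref{grad} and \ref{sur}, $H_j$ commutes with base change and is functorial for surjections of modules. It takes surjections to surjections. Multiplication by a unit $c\in S$ on $N$ induces multiplication by $c^j$ on $H_j(N)$, as we see by specializing $s$ to $c$ in $\delta$.

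Let $p_1,p_2:N\oplus N\to N$ be the projections, and let $x\in H_j(N\oplus N)$. Over $S[s]$, the maps $p_1+sp_2$ and $sp_1+p_2$ are surjective. Let $a(s),b(s)\in H_j(N)[s]$ be the images of $x$ under the induced maps. Over $S[s^{\pm1}]$ we have $p_1+sp_2=s(s^{-1}p_1+p_2)$, and therefore
\[a(s)=s^jb(s^{-1}).\]
If $j<0$, this forces $a=0$. Then the surjection $H_j(p_1)$ is zero, so $H_j(N)=0$. If $j=0$, it forces $a$ and $b$ to be equal constants. Setting $s=0$ gives
\begin{equation}\label{eq:proj}
H_0(p_1)=H_0(p_2).
\end{equation}

Now let $N$ be an $R$-module. The map $e_N:H_0(N)\to H_0(0)=F(A)$ induced by $\varepsilon$ is surjective. To prove that it is injective, consider the $R[t]$-module
\[Y=\bigoplus_{n\ge1}N[t]/t^nN[t].\]
For $n\ge m$, projection to the $n$-th summand gives a surjection $Y/t^mY\to N[t]/t^mN[t]$. Any two distinct such projections are the components of a surjection onto $(N[t]/t^mN[t])^{\oplus2}$. By \eqref{eq:proj} over the ring $R[t]/(t^m)$, the induced map
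\[H_0(Y)/t^mH_0(Y)\to H_0(N)[t]/t^mH_0(N)[t]\]
is independent of $n$. These maps are therefore compatible as $m$ varies, and they define an $R[t]$-linear map
\[\sigma:H_0(Y)\to H_0(N)[[t]].\]
Its constant term $\sigma_0:H_0(Y)\to H_0(N)$ is surjective. Moreover, $e_N\sigma_0$ is the constant term of the surjection $e_Y:H_0(Y)\to F(A)[t]$.

Let $z\in\ker e_N$, and choose $w$ with $\sigma_0(w)=z$. Then $e_Y(w)$ is divisible by $t$. Since $e_Y$ is surjective, we may change $w$ by a multiple of $t$ and assume that $e_Y(w)=0$. As $Y[t^{-1}]=0$, the map $e_Y$ becomes bijective after inverting $t$. So $w$ is killed by a power of $t$. Since $t$ acts injectively on $H_0(N)[[t]]$, we conclude that $\sigma(w)=0$, and hence $z=0$.
\end{proof}

Let $\iota_{A,N}:F(A)\to F(A\ad N)_0\subseteq F(A\ad N)$ be the inverse of the bijection in Lemma \ref{weightzero}. It commutes with base change.

\begin{lemma}\label{iota}
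Let $h:A\to B$ be surjective, and let $q:N\to B$ be linear. Then:
\begin{enumerate}
\item $F(h\ad N)\,\iota_{A,N}=\iota_{B,N}\,F(h)$;
\item $\iota_{A,N\oplus N'}=\iota_{A\ad N,N'}\,\iota_{A,N}$ for every $R$-module $N'$;
\item $F((h,q))\,\iota_{A,N}=F(h)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Both sides take values in degree zero, and they agree after composition with $F(\varepsilon)$.

(2) The module $F(A\ad{N\oplus N'})$ is bigraded. By Lemma \ref{weightzero}, applied to $(A\ad N,N')$ and to $(A\ad{N'},N)$, both degrees are non-negative. Hence $y=\iota_{A,N\oplus N'}(x)$ has bidegree $(0,0)$. It follows that $y=\iota_{A\ad N,N'}(y')$, where $y'$ is the image of $y$ in $F(A\ad N)$. This image has degree zero and maps to $x$, so $y'=\iota_{A,N}(x)$.

(3) Over $R[s]$, the homomorphism $(h,sq)$ is surjective. For $x\in F(A)$, put
\[v(s)=F((h,sq))(\iota_{A,N}(x))\in F(B)[s].\]
Over $R[s^{\pm1}]$, the map $(h,sq)$ is the composite of $(h,q)$ with the automorphism which multiplies $N$ by $s$. This automorphism fixes $\iota_{A,N}(x)$, so $v$ is constant. Since $(h,0)=h\varepsilon$, we get $v(1)=v(0)=F(h)(x)$.
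\end{proof}

\begin{proof}[Proof of Theorem \ref{groupoid}]
Let $f:A\to B$ be any homomorphism. Choose a linear map $q:N\to B$ such that $(f,q):A\ad N\to B$ is surjective, for instance $q=\id_B$. Define
\[F(f)=F((f,q))\circ\iota_{A,N}.\]
If $q':N'\to B$ is another choice, parts (2) and (3) of Lemma \ref{iota} show that both resulting maps equal $F((f,q,q'))\,\iota_{A,N\oplus N'}$. So $F(f)$ is well defined. It commutes with base change, and it agrees with the previous definition when $f$ is surjective, since we may then take $N=0$.

Let $g:B\to C$, and choose $q':N'\to C$ with $(g,q')$ surjective. By parts (1) and (2) of Lemma \ref{iota},
\begin{align*}
F(g)F(f)&=F((g,q'))\,\iota_{B,N'}\,F((f,q))\,\iota_{A,N}\\
&=F((g,q'))\,F\bigl((f,q)\ad{N'}\bigr)\,\iota_{A,N\oplus N'}\\
&=F((gf,gq,q'))\,\iota_{A,N\oplus N'}=F(gf).
\end{align*}
Thus $F$ extends to an operation on $\Alg$.

The extension is unique. In any extension, the map induced by $Z(p)\to B[t]$ agrees with $\rho_{Z(p)}$ modulo all powers of $t$, so it equals $\rho_{Z(p)}$. This determines the action of surjections. The map induced by the inclusion $A\to A\ad N$ lands in degree zero and is a section of $F(\varepsilon)$, so it equals $\iota_{A,N}$. Every $f$ is the composite of such an inclusion and a surjection.

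Finally, a morphism of operations on $\Alg^\simeq$ preserves gradings and commutes with the maps $\rho_Z$, as can be checked modulo each $t^m$. It therefore commutes with the maps $F(p)$, with $\iota_{A,N}$, and with all $F(f)$. So it is a morphism of the extended operations.
\end{proof}

\begin{ex}\label{fitting}
The modules $Z(p)$ and $Y$ used above are usually not finitely generated, and this cannot be avoided. Let $k\neq0$. Fitting ideals commute with base change, so
\[F(M)=R/\operatorname{Fitt}_0(M)\]
is an operation on the groupoids of finitely generated modules, and on those of finitely presented modules. Automorphisms of $M$ act trivially on $F(M)$. If $F$ extended to all linear maps, $F(k)$ would be concentrated in weight zero, and Lemma \ref{support} would give $F(k)\cong F(0)$. But $F(k)=k$ and $F(0)=0$.
\end{ex}

\end{document}
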